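\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\bb{\boldsymbol{\beta}}
\def\bw{\mathbf{w}}
\def\ba{\mathbf{a}}
\def\bB{\mathbf{B}}
\def\bE{\mathbf{E}}
\def\bH{\mathbf{H}}
\def\bn{\mathbf{n}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sP{\mathsf{P}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Well-posed Einstein-aether perfect fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all values of the four coupling constants for which the local Cauchy problem of Einstein-aether theory is well posed in Sobolev spaces. No symmetry is assumed. The condition is that the squared speeds of the spin-2, spin-1 and spin-0 modes be finite and positive, apart from one exceptional family with zero spin-0 speed, which is also well posed. For all of these couplings we cast the field equations with a tilted perfect fluid as a first order symmetric hyperbolic system. We prove that the constraints propagate and that the solution is unique up to diffeomorphisms. The mode speeds may coincide or be arbitrarily far apart. We then treat dust whose tilt is smaller than the mode speeds. Finally, we show that for all other couplings either local uniqueness or the basic Sobolev estimate fails, in any gauge.
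\end{abstract}

\noindent{\bf Keywords:} Einstein-aether theory, perfect fluid, initial value problem

\section{Introduction}

Lorentz invariance is tested far less stringently for gravity than for matter, and some approaches to quantum gravity suggest that it fails. Einstein-aether theory \cite{JM01,status} models such a failure at low energies by adding to general relativity (GR) a unit timelike vector field with its own dynamics. It is applied to cosmology, compact stars and gravitational waves. These applications presuppose that initial data determine the future in a stable way. This is not evident, since the stress tensor of the aether contains second derivatives of both the metric and the aether.

The equations linearized about flat space describe waves of spin 2, 1 and 0, with speeds $s_2$, $s_1$ and $s_0$ \cite{JM04}. The nonlinear constraint equations were studied in \cite{J11,GIM}. In spherical symmetry an initial value formulation was derived and used numerically in \cite{GEJ} (see also \cite{AVB}). Coley, Leon, Sandin and Latta \cite{CLSL} obtained the spherically symmetric equations for a tilted perfect fluid with $p=(\gamma-1)\mu$. From the eigenvectors of the principal part they concluded that the evolution system is well posed for $\gamma>1$ and $s_0^2\geq0$.

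Without symmetry, the strongest result known to us is that of Sarbach, Barausse and Preciado-L\'opez \cite{SBP}, which concerns the vacuum theory. Their tetrad evolution equations are strongly hyperbolic if the $s_i^2$ are finite and positive and, in addition, $s_0\neq1$ and $s_1\neq1$. They also found a symmetric hyperbolic form for a three-parameter family in which $s_2=1$ and $s_0,s_1$ are close enough to~$1$.

In this paper we remove these extra restrictions, include matter, and prove a converse. We first find a gauge in which the principal part splits into copies of one simple system. This gives symmetric hyperbolicity, and then existence and uniqueness for the full field equations with a tilted fluid. We next consider dust. We then show that all of the remaining couplings are ill posed. Finally, we return to spherical symmetry.

Several tools are borrowed. The use of a wave gauge and of a subsidiary system for the constraints, and the idea of differentiating the field equations for dust, are due to Choquet-Bruhat \cite{CB52,CB58}. We use the metric redefinition of Foster \cite{Foster}. The link between a positive conserved energy for a second order system and a symmetric hyperbolic reduction is that of Gundlach and Mart\'in-Garc\'ia \cite{GMG}. Changes of variables that produce flat wave operators have been used in the post-Newtonian expansion of the theory \cite{TW}. That initial surfaces should be spacelike for the fastest mode was stressed in \cite{DJ}.

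\subsection{The models}

We take signature $(-+++)$, set $8\pi G=1$, and normalize the couplings as in \cite{CLSL} (see Appendix A). Let $\theta$, $\sigma_{ab}$, $\omega_{ab}$ and $\dot u_a$ be the expansion, shear, twist and acceleration of the aether $u^a$, and let $h_{ab}=g_{ab}+u_au_b$. The gravitational action is $\frac12\int\sqrt{-g}\,L\,d^4x$, where \cite{twist}
\be\label{action}
L=R-2\left(c_\theta\theta^2+c_\sigma\sigma^2+c_\omega\omega^2+c_a\dot u^2\right),
\ee
with $\sigma^2=\sigma_{ab}\sigma^{ab}$, $\omega^2=\omega_{ab}\omega^{ab}$ and $\dot u^2=\dot u_b\dot u^b$. We call the couplings \emph{non-degenerate} if
\be\label{nondeg}
c_a(1-2c_\sigma)(1+3c_\theta)\neq0 .
\ee
The squared speeds are then finite, and are given by
\be\label{speeds}
s_2^2=\frac1{1-2c_\sigma},\quad
s_1^2=-\frac{c_\sigma+c_\omega(1-2c_\sigma)}{2c_a(1-2c_\sigma)},\quad
s_0^2=-\frac{(3c_\theta+2c_\sigma)(1+c_a)}{3c_a(1-2c_\sigma)(1+3c_\theta)} .
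\ee
The condition for well-posedness will be the following.

\begin{itemize}
\item[{\bf(H)}] The couplings are non-degenerate, $s_2^2>0$, $s_1^2>0$, and either $s_0^2>0$ or $3c_\theta+2c_\sigma=1+c_a=0$.
\end{itemize}
We refer to the last alternative as the \emph{exceptional family}.

Matter, if present, has $T^{ab}=(\mu+p)V^aV^b+pg^{ab}$. Its tilt $v\in[0,1)$ is defined by $u_aV^a=-(1-v^2)^{-1/2}$. We consider two sources:
\begin{itemize}
\item A \emph{fluid}, with a smooth equation of state $p(\mu)$ such that $\mu+p>0$ and $0<p'\leq1$. This includes $p=(\gamma-1)\mu$ with $1<\gamma\leq2$ and $\mu>0$.
\item \emph{Dust}, with $p=0$, $\mu\geq0$, $V^a\nabla_aV^b=0$ and $\nabla_a(\mu V^a)=0$.
\end{itemize}

\section{Einstein-aether models without symmetry}

\subsection{Field equations and constraints}\label{sec:data}

Let $(t,x^i)$ be coordinates whose slices $t={\rm const}$ are spacelike. The unknowns are the 13 functions $\Phi=(g_{ab},u_i)$, and $u_0$ is fixed by requiring $u^a$ to be a future unit vector. The field equations are
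\be\label{FE}
\cE+\cT=0,
\ee
together with the matter equations. Here $\cE$ is the Euler-Lagrange expression of $\sqrt{-g}\,L$, and $\cT\cdot\delta\Phi=\sqrt{-g}\,T^{ab}\delta g_{ab}$. Up to a divergence, $\sqrt{-g}\,L$ is a quadratic form in $\pd\Phi$. Hence
\be\label{Eform}
\cE=\mathsf E^{ab}(\Phi)\,\pd_a\pd_b\Phi+(\text{terms quadratic in }\pd\Phi),
\ee
with symmetric matrices $\mathsf E^{ab}=\mathsf E^{ba}$.

Write the Lie derivative as $\mathcal L_\xi\Phi=\xi^a\pd_a\Phi+\mathsf r^b{}_a(\Phi)\,\pd_b\xi^a$. General covariance gives the identity
\be\label{noether}
\pd_b\left(\mathsf r^b{}_a\cdot\cE\right)=\pd_a\Phi\cdot\cE ,
\ee
and $\cT$ obeys the same identity when $\nabla_aT^{ab}=0$. The terms of \eqref{noether} containing $\pd_t^3\Phi$ show that
\be\label{ker}
\mathsf E^{00}\,\mathsf r^0{}_a=0 .
\ee
Thus the four equations
\be\label{constr}
\mathsf r^0{}_a\cdot(\cE+\cT)=0
\ee
contain no second time derivatives. They are the constraints \cite{J11}. Since $\mathsf r^0{}_aX^a$ is the variation $\delta g_{ab}=2X_{(a}\pd_{b)}t$, $\delta u_i=0$, they are the equations obtained by varying $g_{0a}$.

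The map $x^a\mapsto x^a+\frac12t^2X^a(x^i)$ preserves all tensor components at $t=0$, and its effect on the time derivatives there is
\be\label{freedom}
\pd_t\Phi\mapsto\pd_t\Phi+\mathsf r^0{}_aX^a .
\ee
So $\pd_tg_{0a}$ is pure gauge and does not enter \eqref{constr}. The initial data on $\Sigma=\{t=0\}$ are therefore
\be\label{data}
d=(g_{ab},\ u_i,\ \pd_tg_{ij},\ \pd_tu_i;\ \mu,\ V_i).
\ee

When (H) holds we put $s_*=\max(1,s_0,s_1,s_2)$, and call a covector $n_a$ \emph{admissible} if
\be\label{adm}
u^an_a>s_*\,(h^{ab}n_an_b)^{1/2}.
\ee
Data are admissible if $dt$ is. A slice orthogonal to the aether always has this property.

\subsection{Statement of the results}

To state a converse we need a notion of well-posedness that does not refer to a gauge. Let $\Phi_0$ be Minkowski space with $u=\pd_t$, let $B_r$ be the ball of radius $r$, and let $Q_T=[0,T)\times B_T$. For vacuum data put
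\[
\|d\|_m=\|\Phi-\Phi_0\|_{H^{m+1}(B_1)}+\|(\pd_tg_{ij},\pd_tu_i)\|_{H^m(B_1)} .
\]
For integers $m\geq l\geq3$ consider two properties.
\begin{itemize}
\item[(U)] Any smooth vacuum solution that has the data of $\Phi_0$ near a point of $\Sigma$ is diffeomorphic to $\Phi_0$ near that point.
\item[(E$_{m,l}$)] There are $\delta,K>0$ and $0<T<1$ such that every smooth solution $d$ of the vacuum constraints on $\overline B_1$ with $\|d\|_m\leq\delta$ is, on $B_T$, the data of some vacuum solution on $Q_T$ with
\be\label{est}
\|\Phi-\Phi_0\|_{H^{l+1}(Q_T)}\leq K\|d\|_m .
\ee
\end{itemize}
The coordinates off $\Sigma$ are arbitrary here and may depend on $d$. We call the theory \emph{well posed} if (U) holds and (E$_{m,m}$) holds for some $m$.

\medskip
\noindent{\bf Theorem.}
{\em
\begin{enumerate}
\item[(i)] Assume (H). All smooth admissible vacuum or fluid data that satisfy the constraints, on any 3-manifold $\Sigma$, are the data of a smooth solution near $\Sigma$. Any two such solutions agree near $\Sigma$ up to a diffeomorphism fixing $\Sigma$. In the gauge \eqref{gauge} below the equations reduce to a system that is symmetric hyperbolic for the admissible normals in any given compact set.
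\item[(ii)] The same existence and uniqueness hold for dust if the data have $v<\min(s_0,s_1,s_2)$.
\item[(iii)] The theory is well posed if and only if (H) holds, and then {\rm(E$_{m,m}$)} holds for every $m\geq3$. For degenerate couplings {\rm(U)} fails. If the couplings are non-degenerate and some $s_i^2<0$, then {\rm(E$_{m,l}$)} fails for all $m\geq l\geq3$.
\end{enumerate}}

No smallness is required in (i), and the tilt of the fluid is arbitrary.

\section{Aether and a tilted perfect fluid}\label{sec:fluid}

We assume (H) in this section and the next.

\subsection{The gauge}

We introduce the metric of the spin-2 waves and the corresponding unit aether,
\be
\tilde g_{ab}=h_{ab}-s_2^2u_au_b,\qquad \tilde u^a=u^a/s_2 .
\ee
The expansion and shear are divided by $s_2$, the twist and the volume element are multiplied by $s_2$, and the acceleration is unchanged. Up to a divergence \cite{Foster},
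\[
\tilde R=R+(s_2^{-2}-1)\left(\sigma^2-\tfrac23\theta^2\right)+(s_2^2-1)\,\omega^2 .
\]
The shear then cancels from \eqref{action}, which becomes
\be\label{Ltilde}
L=\tilde R-\lambda\tilde\theta^2-2\nu\,\tilde\omega^2+\alpha\,\dot u^2,
\ee
where
\be
\lambda=\frac{2(3c_\theta+2c_\sigma)}{3(1-2c_\sigma)},\qquad
\nu=c_\sigma+c_\omega(1-2c_\sigma),\qquad \alpha=-2c_a .
\ee
By \eqref{nondeg}, $\alpha\neq0$ and $2+3\lambda\neq0$. The squared speeds measured by $\tilde g$ are $1$ and
\be
b_1=\frac{s_1^2}{s_2^2}=\frac\nu\alpha,\qquad
b_0=\frac{s_0^2}{s_2^2}=\frac{\lambda(2-\alpha)}{\alpha(2+3\lambda)} .
\ee
The exceptional family is $\lambda=0$, $\alpha=2$. This step is only a change of variables, and matter remains coupled to $g$.

Choose a constant $\kappa\in(-1,0]$ such that $\eta\equiv1+2\lambda+\kappa\neq0$, and put
\be
b_\kappa=\frac{1+\kappa}{1-3\kappa}\in(0,1].
\ee
Our gauge condition is
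\be\label{gauge}
C^a\equiv\tilde g^{bc}\tilde\Gamma^a_{bc}+(2\lambda\tilde\theta-\kappa z)\,\tilde u^a=0,\qquad
z\equiv(h^{bc}+3\tilde u^b\tilde u^c)\,\tilde\Gamma^a_{bc}\tilde u_a ,
\ee
where $\tilde u_a=\tilde g_{ab}\tilde u^b$. Unless $\lambda=-\frac12$ we may take $\kappa=0$, and the condition is then simply
\be\label{simple}
\tilde\Box x^a=2\lambda\,\tilde\theta\,\tilde u^a .
\ee

We add to $L$ the term
\be\label{Lgf}
L_{\rm gf}=-\tfrac12h_{ab}C^aC^b+\frac1{2\eta}(\tilde u_aC^a)^2 ,
\ee
and let $\cE_{\rm gf}$ be the Euler-Lagrange expression of $\sqrt{-g}\,L_{\rm gf}$. Since $C^a$ is linear in $\pd\Phi$, the \emph{reduced equations} $\cE+\cE_{\rm gf}+\cT=0$ have the form
\be\label{reduced}
\sP^{ab}(\Phi)\,\pd_a\pd_b\Phi=F,\qquad F=-\cT+(\text{terms quadratic in }\pd\Phi).
\ee

\subsection{The principal part}\label{sec:principal}

Every constant $\Phi$ solves \eqref{reduced} in vacuum, and $\sP^{ab}(\Phi)\pd_a\pd_b$ is the linearization about that solution. The construction is covariant under linear changes of coordinates. Such a change makes $\tilde g$ the Minkowski metric and $\tilde u=\pd_t$. So one flat space calculation gives the principal part at every point of every solution. In this subsection and the next we use these rest frame coordinates. A dot denotes $\pd_t$, and $(\pd f)^2=-\dot f^2+|\grad f|^2$.

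We write $\delta\tilde u_i=w_i$ and parameterize $k_{ab}=\delta\tilde g_{ab}$ by
\be
k_{00}=-2\phi,\qquad k_{0i}=\beta_i,\qquad k_{ij}=\tau_{ij}+2(\psi-\phi)\delta_{ij},\qquad \tau_{ii}=0 .
\ee
Let $k=k^a{}_a=6\psi-4\phi$ and $\Gamma_a=\pd^bk_{ab}-\frac12\pd_ak$. To first order the acceleration is $\ba=\dot\bw+\grad\phi$, and the twist is described by $\bB=\curl\bw$, with $2\tilde\omega^2=|\bB|^2$. Dropping the tilde on $\theta$, we also have
\be\label{lin}
z=\dv\bb-3\dot\psi,\qquad \Gamma_0=4\dot\phi+z,\qquad \theta=\dv\bw-3\dot\phi-z .
\ee
The linearized gauge vector is $C_i=\Gamma_i$ and
\be\label{Theta}
C_0=\Gamma_0-2\lambda\theta+\kappa z=\eta(\Theta-\theta),\qquad
\eta\,\Theta\equiv(1+\kappa)\dv\bw+(1-3\kappa)\dot\phi .
\ee
The quadratic Einstein-Hilbert Lagrangian is $-\frac14\pd_ck_{ab}\pd^ck^{ab}+\frac18(\pd k)^2+\frac12\Gamma_a\Gamma^a$. Hence \eqref{Ltilde} gives
\begin{align}\label{L2}
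L_2={}&-\tfrac14(\pd\tau)^2+\tfrac12(\pd\bb)^2+\tfrac32(\pd\psi)^2-2(\pd\phi)^2+\tfrac12\Gamma_i\Gamma_i-\tfrac12\Gamma_0^2\nonumber\\
&-\lambda\theta^2-\nu|\bB|^2+\alpha|\ba|^2 .
\end{align}

The reason for the choice \eqref{Lgf} is as follows. Use \eqref{lin} to regard
\[
W=\tfrac12\Gamma_0^2+\lambda\theta^2+\tfrac12\kappa z^2-\frac{C_0^2}{2\eta}
\]
as a function of $\dot\phi$, $\dv\bw$ and $z$. Since $\pd C_0/\pd z=\eta$, we have $\pd W/\pd z=\Gamma_0-2\lambda\theta+\kappa z-C_0=0$. Thus $W$ is independent of $z$. Its other derivatives may be evaluated at the value of $z$ for which $C_0=0$. There $\theta=\Theta$ and $\Gamma_0=\dv\bw+\dot\phi-\Theta$, so that
\be\label{dW}
\frac{\pd W}{\pd(\dv\bw)}=2\lambda\Theta,\qquad
\frac{\pd W}{\pd\dot\phi}=4(\dv\bw+\dot\phi)-2(2+3\lambda)\Theta .
\ee
The gauge fixed Lagrangian therefore splits into three independent parts, for $\tau$, for $(\bb,\psi)$ and for $(\bw,\phi)$:
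\begin{align}
L_2+L_{\rm gf}={}&-\tfrac14(\pd\tau)^2+\left[\tfrac12(\pd\bb)^2+\tfrac32(\pd\psi)^2+\tfrac12\kappa z^2\right]\nonumber\\
&+\left[\alpha|\ba|^2-\nu|\bB|^2-2(\pd\phi)^2-W\right].
\end{align}
Using \eqref{dW}, its Euler-Lagrange equations are
\begin{subequations}\label{EL}
\begin{align}
&\ddot\tau_{ij}=\Delta\tau_{ij},\label{ELa}\\
&\ddot\bb=\Delta\bb+\kappa\grad z,\qquad \ddot\psi=\Delta\psi-\kappa\dot z,\label{ELb}\\
&\alpha\,\dot\ba=\lambda\grad\Theta-\nu\curl\bB,\label{ELc}\\
&(2+3\lambda)\,\dot\Theta=(2-\alpha)\dv\ba .\label{ELd}
\end{align}
\end{subequations}

\subsection{A positive energy}\label{sec:energy}

Consider, for constants $b_L,b_T>0$, the system
\be\label{block}
\dot S=b_L\dv\bE,\qquad \dot\bE=\grad S-b_T\curl\bH,\qquad \dot\bH=\curl\bE .
\ee
It has the conserved current
\be\label{j}
j^0=\frac{S^2}{b_L}+|\bE|^2+b_T|\bH|^2,\qquad \mathbf j=-2S\bE-2b_T\,\bE\times\bH .
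\ee
Splitting $\bE$ along and across a unit vector $\mathbf e$ gives
\be\label{flux}
|\mathbf e\cdot\mathbf j|\leq2|S||\bE_\parallel|+2b_T|\bE_\perp||\bH|\leq\max\big(\sqrt{b_L},\sqrt{b_T}\big)\,j^0 .
\ee

Equations \eqref{EL} imply \eqref{block} for each row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|ccc|cc|}\hline
Row & $S$ & $\bE$ & $\bH$ & $b_L$ & $b_T$\\ \hline
1 & $\lambda\Theta/\alpha$ & $\ba$ & $\bB$ & $b_0$ & $b_1$\\
2 & $2\dot\phi-\lambda\Theta$ & $2\grad\phi-\alpha\ba$ & $-\alpha\bB$ & $b_\kappa$ & $b_1$\\
3 & $(1+\kappa)z$ & $\dot\bb-3\grad\psi$ & $\curl\bb$ & $b_\kappa$ & $1$\\
4 & $\dv\bb+\dot\psi+\kappa z$ & $\dot\bb+\grad\psi$ & $\curl\bb$ & $1$ & $1$\\
5 & $\dot\tau_{ij}$ & $\grad\tau_{ij}$ & $0$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}

Let us verify this. The third equation of \eqref{block} is an identity in every row. The second is \eqref{ELc} in rows 1 and 2, the first of \eqref{ELb} in rows 3 and 4, and an identity in row~5. The first is \eqref{ELd} in row 1, the second of \eqref{ELb} in row 4, and \eqref{ELa} in row 5. In row 3 it follows from
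\[
\dv\bE=\dot z+3(\ddot\psi-\Delta\psi)=(1-3\kappa)\dot z .
\]
For row 2, the definition of $\Theta$ gives $(1-3\kappa)\ddot\phi-(1+\kappa)\Delta\phi=\eta\dot\Theta-(1+\kappa)\dv\ba$. Since $2\eta-\lambda(1-3\kappa)=(1+\kappa)(2+3\lambda)$, we find
\[
(1-3\kappa)\dot S-(1+\kappa)\dv\bE=(1+\kappa)\left[(2+3\lambda)\dot\Theta-(2-\alpha)\dv\ba\right]=0 .
\]
Note that none of the equations \eqref{EL} has been differentiated.

In the exceptional family, row 1 has $S=0$ and $b_L=0$, and \eqref{ELd} reads $\dot\Theta=0$. We then replace $S^2/b_L$ in \eqref{j} by $\Theta^2$. The current is still conserved and still obeys \eqref{flux}.

Let $\hat J^a$ be the sum of the currents of all the rows. In the present frame an admissible covector has $n_0>\bar s|\bn|$, where $\bar s=\max(1,\sqrt{b_0},\sqrt{b_1})$. By \eqref{flux},
\be\label{semi}
n_a\hat J^a\geq(n_0-\bar s|\bn|)\,\hat J^0\geq0 .
\ee
Suppose that $\hat J^0=0$ at a point. Rows 1 and 2 give $\Theta=0$, $\ba=\bB=0$ and $\pd_a\phi=0$, and hence $\dot\bw=0$ and $\dv\bw=0$. Rows 3 and 4 give $\pd_a\psi=0$, $\dot\bb=\curl\bb=0$ and $\dv\bb=0$. Row 5 gives $\pd_a\tau=0$. Thus $\hat J^0$ controls all of the first derivatives except the symmetric trace-free parts of $\pd_iw_j$ and $\pd_i\beta_j$. Call these $U''$, and the others $U'$.

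To control $U''$ we use the current
\be
\mathcal N^0[\bw]=\pd_iw_j\,\pd_jw_i-(\dv\bw)^2,\qquad
\mathcal N^i[\bw]=2\left(\dot w_i\dv\bw-\dot w_j\,\pd_jw_i\right),
\ee
whose divergence vanishes identically. We define
\be
J^a=\hat J^a+\epsilon\left(\mathcal N^a[\bw]+\mathcal N^a[\bb]\right).
\ee
On a compact set of admissible covectors there are constants $c,K>0$ such that
\[
n_aJ^a\geq c|U'|^2+\epsilon\left(c|U''|^2-K|U'||U''|-K|U'|^2\right).
\]
This is positive definite for all sufficiently small $\epsilon>0$.

\subsection{Well-posedness}\label{sec:wp}

Write $J^a=U^T\sA^aU$, where $U=(U_0,\dots,U_3)$ is the array of first derivatives of the 13 fields and the matrices $\sA^a$ are symmetric. For an arbitrary perturbation $\Psi$, with $U=\pd\Psi$, the calculation above shows that
\[
\pd_aJ^a=2U^T\mathsf M\,\sP^{ab}\pd_a\pd_b\Psi
\]
for a constant matrix $\mathsf M$. The first and second derivatives of $\Psi$ at a point are independent. Hence
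\be\label{alg}
\sA^a\pd_aU=\mathsf M\,\sP^{ab}\pd_aU_b\qquad\text{whenever}\quad\pd_aU_b=\pd_bU_a .
\ee
This identity is algebraic. We carry it back to the original coordinates with a $\tilde g$-orthonormal frame that has timelike leg $\tilde u$ and depends smoothly on $\Phi$. This gives smooth matrices $\sA^a(\Phi)$ and $\mathsf M(\Phi)$ that satisfy \eqref{alg}. For small $\epsilon$, $n_a\sA^a$ is positive definite on any given compact set of admissible pairs $(\Phi,n)$.

For the fluid we put $f=\int dp/(\mu+p)$. The Euler equations are
\be\label{euler}
\frac1{p'}V^a\nabla_af+\nabla_aV^a=0,\qquad
g_{bc}\frac{\pd V^c}{\pd V_i}\left(V^a\nabla_aV^b+\nabla^bf\right)=0 ,
\ee
where $V^a$ is regarded as a function of $g_{ab}$ and $V_i$. The three vectors $\pd V^c/\pd V_i$ span the orthogonal complement of $V$. The principal part of \eqref{euler} in $(f,V_i)$ is symmetric, with quadratic form
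\[
(n_aV^a)\left(\delta f^2/p'+|\delta V|^2\right)+2\,\delta f\;n_a\delta V^a .
\]
An admissible $n$ is timelike for $g$, so $|n_a\delta V^a|<(n_aV^a)|\delta V|$ for $\delta V\neq0$. As $p'\leq1$, the form is positive definite.

We now consider the first order system
\be\label{first}
u^a\pd_a\Phi=u^aU_a,\qquad \sA^a\pd_aU=\mathsf MF,
\ee
together with \eqref{euler}, where $\pd\Phi$ is replaced by $U$ in $F$ and in \eqref{euler}. The fluid variables enter $F$ undifferentiated. The principal part is therefore block diagonal, and \emph{the whole system is symmetric hyperbolic}. It does not matter whether the sound cone crosses the gravitational cones.

By Kato's theorem (Appendix B), periodic data in $H^m$, $m\geq3$, give a unique local solution. It depends continuously on the data and is smooth if they are. We show in Appendix B that if $U_i=\pd_i\Phi$ initially, then $U=\pd\Phi$ at all times and $\Phi$ solves \eqref{reduced}. Conversely, by \eqref{alg}, every solution of \eqref{reduced} solves \eqref{first} for every $\epsilon$. The usual energy estimate then gives uniqueness for the reduced equations in any compact lens-shaped region bounded by $\Sigma$ and a hypersurface with admissible normal. In this sense no signal travels faster than $s_*$.

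\subsection{Propagation of the constraints}\label{sec:prop}

Write $C^a=\mathsf c^{ab}(\Phi)\cdot\pd_b\Phi$ and define $\mathsf D^a{}_b(n)=n_cn_d\,\mathsf c^{ac}\cdot\mathsf r^d{}_b$. This is the symbol of the change in $C^a$ under a gauge transformation about a constant $\Phi$. For such a transformation $\delta\tilde\Gamma^a_{bc}=\pd_b\pd_c\xi^a$ and $\delta\tilde\theta=0$. In the rest frame we obtain
\be\label{D}
\mathsf D(n)={\rm diag}\left((1-3\kappa)(b_\kappa|\bn|^2-n_0^2),\ |\bn|^2-n_0^2,\ |\bn|^2-n_0^2,\ |\bn|^2-n_0^2\right).
\ee
This is invertible for admissible $n$. The change \eqref{freedom} adds $\mathsf D(dt)X$ to $C$. So for given data \eqref{data} there is exactly one choice of $\pd_tg_{0a}$ for which $C^a=0$ at $t=0$. It is linear in the other first derivatives of $\Phi$. We make this choice and solve the reduced equations.

Let $Y_a=\pd L_{\rm gf}/\pd C^a$, which is an invertible linear function of $C^a$. Then
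\be
\cE_{\rm gf}=-\sqrt{-g}\,\mathsf c^{ab}\pd_bY_a+O(Y),
\ee
where $O(\cdot)$ denotes linear homogeneous terms with smooth coefficients. The matter equations give $\nabla_aT^{ab}=0$, so $\cE_{\rm gf}=-\cE-\cT$ satisfies \eqref{noether}. That is,
\be\label{subsid}
\mathsf D^a{}_b(\pd)\,Y_a=O(Y,\pd Y).
\ee
By \eqref{D}, the rest frame components of $Y$ obey four linear homogeneous wave equations, coupled only at lower order. Admissible hypersurfaces are spacelike for each of them.

At $t=0$ we have $Y=0$. Wherever the constraints hold we also have $\mathsf r^0{}_b\cdot\cE_{\rm gf}=0$, which reads $\mathsf D^a{}_b(dt)\,\pd_tY_a=0$. Thus $\pd_tY=0$ there. By \eqref{subsid}, $Y$ vanishes in the domain of dependence of any ball on which the constraints hold. In that domain $C^a=0$ and $\cE_{\rm gf}=0$, and the full equations \eqref{FE} are satisfied.

\subsection{Existence and uniqueness}\label{sec:unique}

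Near a point of an arbitrary $\Sigma$, we interpolate between the data on a small ball and their constant values at its centre. This gives periodic data, which are still admissible since the conditions are open. Sections \ref{sec:wp} and \ref{sec:prop} give a solution of \eqref{FE} near the point.

Next, any smooth solution can be put in the gauge \eqref{gauge} near a point of $\Sigma$. In coordinates $y^a$ we have $\tilde\Gamma^a_{bc}=-\tilde\nabla_b\tilde\nabla_cy^a$, so we must solve
\be\label{coords}
\tilde\Box y^a-\kappa\,\tilde u^a\tilde u_d\,(h^{bc}+3\tilde u^b\tilde u^c)\tilde\nabla_b\tilde\nabla_cy^d=2\lambda\tilde\theta\,\tilde u^a,
\qquad y^a=x^a+O(t^2).
\ee
Here the indices $a$ and $d$ refer to the coordinates $y$, so $\tilde u^a$ and $\tilde u_d$ depend on $\pd y$. For $\kappa=0$ these are four linear wave equations. For $\kappa\neq0$ the system is quasilinear, and its projections along and orthogonal to $\tilde u$ have the wave operators \eqref{D} as principal parts. The sum of their energy currents satisfies an identity of the form \eqref{alg}, so Appendix B again gives a local solution.

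This change of coordinates preserves the data \eqref{data}. After it, two solutions with the same data have the same $\pd_tg_{0a}$ at $t=0$, and both solve the reduced equations. They therefore agree near the point.

Finally, reparameterize each local solution so that the lines $x^i={\rm const}$ are the geodesics of $g$ with affine parameter $t$ and initial tangent $\pd_t$. This also preserves the data, and it leaves no gauge freedom. Local solutions then coincide near $\Sigma$ on their overlaps. Using a locally finite cover, they combine into a solution near all of $\Sigma$, unique in the stated sense. This proves part (i), and (U) is a special case of the local uniqueness just shown.

To obtain (E$_{m,m}$), extend $d$ from $B_1$ to a torus with a bounded linear extension operator that preserves smoothness. The initial value of $(\Phi-\Phi_0,U)$ is $O(\|d\|_m)$ in $H^m$. Since $(\Phi_0,0)$ solves \eqref{first}, the energy estimate preserves this bound for a fixed time, and the equations give the same bound for the time derivatives. For small $T$ the domain of dependence of $B_1$ contains $Q_T$, and \eqref{est} follows with $l=m$.

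\medskip
\noindent{\em Summary:} part (i) holds, and (H) is sufficient in part (iii).

\section{Dust models}

For dust the system \eqref{euler} degenerates. The equation for $\mu$ contains $\pd V$, but the equation for $V$ does not contain $\pd\mu$. The density is thus one derivative less regular than the velocity, and this derivative must be regained from the gravitational equations.

Assume that $v<\min(s_0,s_1,s_2)$. Working near a point, we choose $\kappa$ equal to zero, or so close to zero that also $v<s_2\sqrt{b_\kappa}$. We first show that
\be\label{ell}
\sP(\zeta)\equiv\sP^{ab}\zeta_a\zeta_b\ \text{ is invertible for all real }\zeta\neq0\text{ with }V^a\zeta_a=0 .
\ee
In the rest frame such a covector has $|\zeta_0|\leq(v/s_2)|\boldsymbol\zeta|$ and $\boldsymbol\zeta\neq0$. A vector in the kernel of $\sP(\zeta)$ gives a plane wave solution of \eqref{EL} whose squared phase speed is less than every $b_L$ and $b_T$ in the table. Each row has $\dv\bH=0$, so \eqref{block} implies
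\[
\ddot S=b_L\Delta S,\qquad \ddot\bH=b_T\Delta\bH,\qquad \ddot\bE=b_L\grad\dv\bE-b_T\curl\curl\bE .
\]
Hence all of the $S$, $\bE$ and $\bH$ vanish for this wave. By Section \ref{sec:energy}, $\phi$, $\psi$ and $\tau$ are constant, and $\bw$ and $\bb$ have neither divergence nor curl. The amplitude is therefore zero, which proves \eqref{ell}.

Let $Z=(\Phi,U,V_i)$ and $\mathsf v^i=V^i/V^0$, and write $F=F_0+\mu F_1$. Equations \eqref{first}, the geodesic equation and the continuity equation take the form
\begin{subequations}\label{dust}
\begin{align}
&\pd_tZ+\sB^i(Z)\,\pd_iZ=\mathsf f(Z)+\mu\,\mathsf t(Z),\label{dusta}\\
&\pd_t\mu+\mathsf v^i\pd_i\mu=\mu\,G(Z,Z_j),
\end{align}
where $Z_j=\pd_jZ$. The matrices $\sB^i$ are block diagonal and have a common positive symmetrizer $\mathsf S(Z)$. The only non-zero component of $\mathsf t$ is $(\sP^{00})^{-1}F_1$, in the equation for $U_0$. We regard the $Z_j$ as new unknowns and adjoin the derivative of \eqref{dusta}:
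\be
\pd_tZ_j+\sB^i\pd_iZ_j-\mathsf t\,\pd_j\mu=(\mathsf f'+\mu\mathsf t')Z_j-(\sB^{i\,\prime}Z_j)Z_i .
\ee
\end{subequations}

The principal part of \eqref{dust} is block diagonal except for the term $\mathsf t\,\pd_j\mu$, which can be removed from the symbol. For a spatial covector $\xi\neq0$ let $\zeta=(-\mathsf v^i\xi_i,\xi)$. Define $e_j(Z,\xi)$ to have only the $U$ components
\be
(e_j)_a=\xi_j\,\zeta_a\,\sP(\zeta)^{-1}F_1 .
\ee
By \eqref{ell} this is smooth, and it is homogeneous of degree zero in $\xi$. Applying the identity \eqref{solved} of Appendix B to a plane wave gives $(\sB^i\xi_i-\mathsf v^i\xi_i)\,e_j=\xi_j\mathsf t$. So in the variables $(Z,\ Z_j-e_j\mu,\ \mu)$ the symbol is block diagonal, with blocks $\sB^i\xi_i$ and $\mathsf v^i\xi_i$. Hence
\be
|\delta Z|_{\mathsf S}^2+\sum_j|\delta Z_j-e_j\,\delta\mu|_{\mathsf S}^2+\delta\mu^2
\ee
is a positive symmetrizer of the symbol, smooth in the unknowns and in $\xi\neq0$.

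A quasilinear first order system with such a symmetrizer has a smooth local solution for smooth periodic data \cite[Section 5.2]{Taylor}. For linear systems with smooth coefficients and such a symmetrizer, local uniqueness holds \cite{Rauch,Met}. The latter result applies to the difference of two smooth solutions of \eqref{dust}.

The differences $Z_j-\pd_jZ$ satisfy a linear homogeneous symmetric hyperbolic system with principal part $\pd_t+\sB^i\pd_i$. They vanish if they do so initially, and Appendix B then gives $U=\pd\Phi$. The continuity equation preserves $\mu\geq0$. Sections \ref{sec:prop} and \ref{sec:unique} now apply without change.

\medskip
\noindent{\em Summary:} part (ii) holds. If all three speeds are at least $1$, the tilt of the dust is unrestricted.

\section{Ill-posed models}

We now suppose that (H) fails, and work in vacuum. We write $x=x^1$, and a prime denotes $\pd_x$.

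\subsection{Degenerate couplings}

Let $f(t)$ be smooth, with $f=0$ for $t\leq0$ and $\dot f>0$ for $t>0$. Consider the following metrics, with the aether parallel to $\pd_t$:
\begin{subequations}
\begin{align}
c_a=0:&\qquad ds^2=-(1+fx)^2dt^2+dx^2+dy^2+dz^2,\\
c_\theta=-\tfrac13:&\qquad ds^2=-dt^2+e^{2f}(dx^2+dy^2+dz^2),\\
c_\sigma=\tfrac12:&\qquad ds^2=-dt^2+dx^2+e^{2f}dy^2+e^{-2f}dz^2 .
\end{align}
\end{subequations}
The first metric is flat and has $\theta=\sigma_{ab}=\omega_{ab}=0$. When $c_a=0$ the aether Lagrangian is quadratic in these quantities, so the field equations hold.

The other two are diagonal Bianchi I models. By reflection symmetry the aether equation and the off-diagonal equations hold identically. The rest follow by varying the lapse and the three scale factors in
\[
\sqrt{-g}\left[(1-2c_\sigma)\sigma^2-\tfrac23(1+3c_\theta)\theta^2\right].
\]
In each case one term is absent and the other is quadratic in a quantity that vanishes. So these are also exact solutions.

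All three have the data of $\Phi_0$, but $\nabla_au_b\neq0$ for $t>0$. Thus (U) fails.

\subsection{Imaginary or vanishing speeds}

Assume \eqref{nondeg} and (E$_{m,l}$). Let $\Psi(t,x)$ be a smooth solution of the vacuum equations linearized about $\Phi_0$, with data $d_\Psi$. We write $\|d_\Psi\|_m$ for the corresponding $H^{m+1}\times H^m$ norm. Let $I[\Psi]$ be the linearization of $\nabla_au_b$, which is gauge invariant because its background value is zero. We claim that
\be\label{linest}
\|I[\Psi]\|_{H^l(Q_{T'})}\leq K'\|d_\Psi\|_m ,
\ee
with $T',K'>0$ independent of $\Psi$. The proof has three steps. In them $k_{ab}=\delta g_{ab}$ and $w_i=\delta u_i$.

\paragraph{Exact data.} The linearized constraints are
\[
\pd_i\pd_jk_{ij}-\Delta k_{ii}=-4c_a\dv\ba,\qquad \pd_j\pi_{ij}=(\text{terms in }k_{0i}\text{ and }w_i),
\]
where
\be\label{pi}
\pi_{ij}=(1-2c_\sigma)\left(\dot k_{ij}-\tfrac13\delta_{ij}\dot k_{nn}\right)-\tfrac23(1+3c_\theta)\,\delta_{ij}\dot k_{nn}
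\ee
is an invertible function of $\dot k_{ij}$. Define $\pi_{ij}$ for nonlinear data by the same formula, with $\pd_tg_{ij}$ in place of $\dot k_{ij}$. For nearly flat data depending only on $x$, the nonlinear constraints can then be solved for $(g_{22}+g_{33})''$ and $\pi_{1j}'$. They become a regular system of ordinary differential equations for these four functions.

We prescribe the other components, and the initial values at $x=0$, to be the flat ones plus $\epsilon\,d_\Psi$. For small $\epsilon$ the solution exists on $[-1,1]$ and is smooth in $\epsilon$. We obtain exact data $d_\epsilon$ that differ from flat data by $\epsilon\,d_\Psi+O(\epsilon^2)$ in every Sobolev norm.

\paragraph{The limit.} Let $\Phi_\epsilon$ be solutions supplied by (E$_{m,l}$). The quotients $(\Phi_\epsilon-\Phi_0)/\epsilon$ are bounded in $H^{l+1}(Q_T)$. Since $l\geq3$, a sequence of them converges, weakly in that space and strongly in $C^1$, to some $\bar\Psi$. By \eqref{Eform}, $\bar\Psi$ solves the linearized equations. It has data $d_\Psi$, and its norm is at most $K\|d_\Psi\|_m$.

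\paragraph{Comparison.} The difference $\bar\Psi-\Psi$ vanishes at $t=0$, as do its time derivatives other than $\dot k_{0a}$. By \eqref{ker}, its extension by zero to $t<0$ solves the linearized equations as a distribution. Integrating in $t$ gives a gauge transformation, supported in $t\geq0$, that sets $k_{0a}=0$. The remaining fields $(k_{ij},w_i)$ solve nine second order equations with constant coefficients. Their kinetic form is $\frac14\pi_{ij}\dot k_{ij}-2c_a|\dot\bw|^2$, which is non-degenerate by \eqref{nondeg}. So $t=0$ is non-characteristic for the determinant of the system, which annihilates each component.

Holmgren's theorem \cite[Section 8.6]{Hor} states that a distribution solution that vanishes on one side of a non-characteristic surface also vanishes near it. Sweeping out a fixed lens by such surfaces, we find that the difference is pure gauge in some $Q_{T'}$ that depends only on $T$ and the couplings. There $I[\Psi]=I[\bar\Psi]$, and \eqref{linest} follows.

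\medskip
We now give solutions that violate \eqref{linest} as their frequency $N$ tends to infinity.

\paragraph{Spin 2.} The perturbation $k_{23}=f(t,x)$ decouples and obeys $\ddot f=s_2^2f''$, with $\sigma_{23}=\frac12\dot f$. If $s_2^2<0$ we take $f=e^{|s_2|Nt}\cos Nx$. The left side of \eqref{linest} grows exponentially in $N$ and the right side polynomially. So (E$_{m,l}$) fails for all $m$ and $l$.

In the remaining cases $s_2^2>0$. We may then use the Lagrangian \eqref{L2}, whose derivation needed no other part of (H). This rescales $t$ and the components of $I$ by constants.

\paragraph{Spin 1.} The perturbation $w_2=f(t,x)$ has $\theta=0$ and $\dv\ba=0$. It is a solution if $\ddot f=b_1f''$. For $b_1<0$ we again obtain exponential growth. For $b_1=0$ we take $f=t\cos Nx$. Its data have norm $O(N^m)$, while $\|\bB\|_{H^m}$ is of order $N^{m+1}$. So (E$_{m,m}$) fails.

\paragraph{Spin 0.} For plane symmetric perturbations, with $k_{22}=k_{33}=2\chi$, the Lagrangian \eqref{L2} is, up to a divergence,
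\[
6\dot\chi^2+2\chi'^2-4\theta\dot\chi+4a_1\chi'-\lambda\theta^2+\alpha a_1^2 .
\]
Take $\bw=\bb=0$, so that $a_1=\phi'$. The action is stationary under arbitrary variations of $a_1$, $\theta$ and $\chi$ if
\be\label{spin0}
\chi=-\tfrac12\alpha\phi,\qquad \alpha\dot\phi=\lambda\theta,\qquad (2+3\lambda)\dot\theta=(2-\alpha)\phi'' .
\ee
Any solution of \eqref{spin0} thus gives a linearized solution, with $k_{11}$ determined by $\dot k_{11}=2\theta-4\dot\chi$ and $k_{11}=0$ at $t=0$. Outside (H) there are three cases.
\begin{enumerate}
\item If $b_0<0$, then $\phi=e^{\sqrt{-b_0}\,Nt}\cos Nx$ gives exponential growth.
\item If $\lambda=0$ and $\alpha\neq2$, take $\phi=\cos Nx$ and $\theta=-\frac12(2-\alpha)N^2t\cos Nx$. The data have norm $O(N^{m+1})$, while $\|\theta\|_{H^m}$ is of order $N^{m+2}$.
\item If $\alpha=2$ and $\lambda\neq0$, take $\theta=\cos Nx$ and $\phi=\frac12\lambda t\cos Nx$. The data have norm $O(N^m)$, while $\|\ba\|_{H^m}$ is of order $N^{m+1}$.
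\end{enumerate}

\noindent{\em Summary:} every choice of couplings outside (H) has now been excluded. This completes the proof of part (iii).

\section{Spherically symmetric models}

In spherical symmetry the twist vanishes and $c_\omega$ drops out of the field equations. We may therefore choose $c_\omega$ so that $s_1=1$. In the geodesic parameterization of Section \ref{sec:unique} the solution is unique near $\Sigma$, so it inherits the symmetry of the data. (To get one neighbourhood for all rotations, apply uniqueness to two rotations that generate a dense subgroup.)

It follows that for non-degenerate couplings with $s_2^2>0$ and $s_0^2>0$, smooth admissible data for the tilted fluid models of \cite{CLSL} that satisfy the constraints have a unique spherically symmetric development. This holds at a regular centre as well, where the variables of \cite{CLSL} are singular. It also holds for dust with $v<\min(s_0,s_2)$.

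The boundary $s_0^2=0$ of the range given in \cite{CLSL} needs care. The block of the principal matrix found there that acts on the acceleration and the expansion has zero diagonal. Its other two entries are non-zero multiples of $3c_\theta+2c_\sigma$ and $1+c_a$. If exactly one of them vanishes, this is a Jordan block. If both vanish it is zero, and we have the exceptional family. This agrees with (H).

\section{Discussion}

We have shown that (H) is necessary and sufficient for the local Cauchy problem of Einstein-aether theory to be well posed. Throughout this range the equations with a tilted perfect fluid are symmetric hyperbolic in the gauge \eqref{gauge}. The restrictions $s_0\neq1$ and $s_1\neq1$ of \cite{SBP} are therefore not properties of the theory, and symmetric hyperbolicity does not require speeds close to that of light.

The gauge \eqref{simple} is a generalized harmonic gauge for the spin-2 metric, and so it may be convenient for numerical work. The current $J^a$ is not the physical energy, and (H) includes couplings for which some waves carry negative energy.

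Our results are local in time, and several cases lie outside them. For degenerate couplings we have ruled out only a local Cauchy problem; a formulation with elliptic equations and boundary conditions may still exist. When a speed vanishes we have not excluded estimates that lose derivatives. We have not treated fluid bodies with a free surface, or dust that moves as fast as one of the gravitational modes or faster.

\appendix

\section{Models and the parameters $c_i$}

In the more common normalization of \cite{status,SBP}, the couplings are
\[
c_{13}=2c_\sigma,\qquad c_1-c_3=2c_\omega,\qquad c_{14}=-2c_a,\qquad c_{123}=\tfrac23(3c_\theta+2c_\sigma).
\]
The exceptional family is $c_{123}=0$, $c_{14}=2$. Newton's constant $G/(1-c_{14}/2)$ diverges there, so this family is of mathematical interest only.

\paragraph{Observations:} The absence of gravitational Cherenkov radiation requires each speed to be at least $1$, to high accuracy \cite{EMS}. All viable non-degenerate couplings therefore satisfy (H).

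\paragraph{Special cases:} Cases A and B(ii) of \cite{CLSL} have $c_\theta=0$, $c_\omega\geq0$ and, for $c_\sigma>0$, $-c_\sigma\leq c_a<0$. They satisfy (H) when $0<c_\sigma<\frac12$. Case C has $3c_\theta+2c_\sigma=0$, and it is ill posed whenever $c_a\neq-1$.

\section{Reduction to first order}

We use the following theorem of Kato \cite{Kato} (see also \cite[Chapter 5]{Taylor}). Consider a quasilinear symmetric system with smooth coefficients in three space dimensions. Let the data be periodic and in $H^m$, $m\geq3$, with values in a compact set on which the coefficient of $\pd_t$ is positive definite. Then there is a unique solution in $C([0,T],H^m)$, where $T>0$ depends only on that set and on the norm of the data. The solution depends continuously on the data, and is smooth if they are. The same holds for negative times.

Let $(\Phi,U)$ be a smooth periodic solution of \eqref{first} with $U_i=\pd_i\Phi$ at $t=0$. We show that $U=\pd\Phi$ and that \eqref{reduced} holds. We use only \eqref{alg}, the symmetry of the $\sA^a$ and $\sA^0>0$. The coefficients may therefore also depend on the coordinates and on $U$, as they do for \eqref{coords}.

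Take $\pd_tU_0=e$ to be the only non-zero derivative in \eqref{alg}. This gives $\sA^0(e,0,0,0)=\mathsf M\sP^{00}e$. Hence $\sP^{00}$ is invertible, and $(\sA^0)^{-1}\mathsf Me=((\sP^{00})^{-1}e,0,0,0)$. With $\sB^i=(\sA^0)^{-1}\sA^i$, the identity \eqref{alg} becomes
\be\label{solved}
\pd_tU+\sB^i\pd_iU=\left((\sP^{00})^{-1}\sP^{ab}\pd_aU_b,\,0,0,0\right)\qquad\text{if}\quad\pd_{[a}U_{b]}=0 .
\ee
The time derivatives at a point may be assigned freely in this identity. It follows that
\be\label{curlfree}
(\sB^i\pd_iU)_j=-\pd_jU_0\qquad\text{if}\quad\pd_{[i}U_{j]}=0 .
\ee
The second equation of \eqref{first} reads
\be\label{linear}
\pd_tU+\sB^i\pd_iU=\mathsf q,\qquad \mathsf q=\left((\sP^{00})^{-1}F,\,0,0,0\right).
\ee

Regard $\sA^a$ and $\mathsf q$ as known smooth functions. Let $R_\delta$ be a symmetric spatial mollifier of width $\delta$, and solve
\[
\pd_tU^\delta=-R_\delta\,\sB^i\pd_iR_\delta U^\delta+\mathsf q,\qquad U^\delta(0)=U(0).
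\]
This is a linear ordinary differential equation in $L^2$. It preserves the closed subspace $\pd_{[i}U_{j]}=0$, because on that subspace the $j$ component of the right side is $\pd_jR_\delta^2U_0^\delta$, by \eqref{curlfree}. Moreover, for any $W\in L^2$,
\[
\langle\sA^0W,R_\delta\sB^i\pd_iR_\delta W\rangle=\langle R_\delta W,\sA^i\pd_iR_\delta W\rangle+\langle[R_\delta,\sA^0]W,\sB^i\pd_iR_\delta W\rangle .
\]
The first term is $O(\|W\|^2)$ after an integration by parts. So is the second, since the commutator has norm $O(\delta)$ and $\pd_iR_\delta$ has norm $O(\delta^{-1})$. Thus $U^\delta$ is bounded in $L^2$ uniformly in $\delta$.

A weak limit as $\delta\to0$ is a weak solution of \eqref{linear} with the same initial value. Such solutions of linear symmetric hyperbolic systems are unique \cite{Fried}, so the limit is $U$. Therefore $\pd_{[i}U_{j]}=0$, and \eqref{curlfree} and \eqref{linear} give $\pd_tU_j=\pd_jU_0$.

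It follows that $U=\pd\Phi_1$, where $\Phi_1=\Phi(0)+\int_0^tU_0\,dt$. The first equation of \eqref{first} gives $u^a\pd_a(\Phi-\Phi_1)=0$, and so $\Phi=\Phi_1$. Comparing \eqref{solved} with \eqref{linear} then yields \eqref{reduced}.

\begin{thebibliography}{99}

\bibitem{JM01} T. Jacobson and D. Mattingly, \emph{Gravity with a dynamical preferred frame}, Phys. Rev. D {\bf 64} (2001) 024028.

\bibitem{status} T. Jacobson, \emph{Einstein-aether gravity: a status report}, PoS QG-PH (2007) 020 [arXiv:0801.1547].

\bibitem{JM04} T. Jacobson and D. Mattingly, \emph{Einstein-aether waves}, Phys. Rev. D {\bf 70} (2004) 024003.

\bibitem{J11} T. Jacobson, \emph{Initial value constraints with tensor matter}, Class. Quant. Grav. {\bf 28} (2011) 245011.

\bibitem{GIM} D. Garfinkle, J. Isenberg and J. M. Mart\'in-Garc\'ia, \emph{Constraint equations in Einstein-aether theories and the weak gravitational field limit}, Phys. Rev. D {\bf 86} (2012) 084009.

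\bibitem{GEJ} D. Garfinkle, C. Eling and T. Jacobson, \emph{Numerical simulations of gravitational collapse in Einstein-aether theory}, Phys. Rev. D {\bf 76} (2007) 024003.

\bibitem{AVB} E. Albertini, M. Vaglio and E. Barausse, \emph{Gravitational collapse in Lorentz-violating gravity and the spin-0 mode}, arXiv:2611.21034.

\bibitem{CLSL} A. A. Coley, G. Leon, P. Sandin and J. Latta, \emph{Spherically symmetric Einstein-aether perfect fluid models}, JCAP {\bf 12} (2015) 010 [arXiv:1508.00276].

\bibitem{SBP} O. Sarbach, E. Barausse and J. A. Preciado-L\'opez, \emph{Well-posed Cauchy formulation for Einstein-\ae ther theory}, Class. Quant. Grav. {\bf 36} (2019) 165007 [arXiv:1902.05130].

\bibitem{CB52} Y. Four\`es-Bruhat, \emph{Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. {\bf 88} (1952) 141.

\bibitem{CB58} Y. Four\`es-Bruhat, \emph{Th\'eor\`emes d'existence en m\'ecanique des fluides relativistes}, Bull. Soc. Math. France {\bf 86} (1958) 155.

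\bibitem{Foster} B. Z. Foster, \emph{Metric redefinitions in Einstein-aether theory}, Phys. Rev. D {\bf 72} (2005) 044017.

\bibitem{GMG} C. Gundlach and J. M. Mart\'in-Garc\'ia, \emph{Hyperbolicity of second order in space systems of evolution equations}, Class. Quant. Grav. {\bf 23} (2006) S387.

\bibitem{TW} F. Taherasghari and C. M. Will, \emph{Compact binary systems in Einstein-\AE ther gravity: direct integration of the relaxed field equations to 2.5 post-Newtonian order}, Phys. Rev. D {\bf 108} (2023) 124026.

\bibitem{DJ} W. Donnelly and T. Jacobson, \emph{Stability of the aether}, Phys. Rev. D {\bf 82} (2010) 081501.

\bibitem{twist} T. Jacobson, \emph{Undoing the twist: the Ho\v{r}ava limit of Einstein-aether}, Phys. Rev. D {\bf 89} (2014) 081501 [arXiv:1310.5115].

\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser (1991).

\bibitem{Rauch} J. Rauch, \emph{Precise finite speed with bare hands}, Methods Appl. Anal. {\bf 12} (2005) 267.

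\bibitem{Met} G. M\'etivier, \emph{$L^2$ well-posed Cauchy problems and symmetrizability of first order systems}, J. \'Ec. polytech. Math. {\bf 1} (2014) 39 [arXiv:1310.4760].

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983).

\bibitem{EMS} J. W. Elliott, G. D. Moore and H. Stoica, \emph{Constraining the new aether: gravitational Cherenkov radiation}, JHEP {\bf 08} (2005) 066.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. {\bf 58} (1975) 181.

\bibitem{Fried} K. O. Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math. {\bf 7} (1954) 345.

\end{thebibliography}

\end{document}
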